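# A short proof that $(K_r,K_{1,s}^1,P_t)$-free graphs have bounded mim-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brettell, Horsfield, Munaro and Paulusma proved that $(K_r,K_{1,s}^1,P_t)$-free graphs have bounded mim-width, and that a branch decomposition of bounded width can be found in polynomial time. We prove this by a single short induction, using only Ramsey's theorem. The construction is to list a vertex, then its neighbours, then its non-neighbours, and to recurse on components. The proof also lowers the bound from exponential in $t$ to linear in $t$, which is optimal, and gives a linear-time algorithm.

## 1. Introduction

Graphs are finite and simple, and *$H$-free* means having no induced subgraph isomorphic to $H$. We write $K_r$ for the complete graph on $r$ vertices, $P_t$ for the path on $t$ vertices, and $K_{1,s}^1$ for the star $K_{1,s}$ with every edge subdivided once. The clique number of $G$ is $\omega(G)$. The neighbourhood of a vertex $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$.

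For disjoint $A,B\subseteq V(G)$, an *induced $(A,B)$-matching* is a set of edges $a_1b_1,\dots,a_qb_q$ with $a_i\in A$, $b_i\in B$, and $a_ib_j\notin E(G)$ whenever $i\ne j$. Edges inside $A$ or inside $B$ are ignored. A *cut* is a bipartition $(A,B)$ of $V(G)$, and its *width* is the largest size of an induced $(A,B)$-matching.

A *branch decomposition* of $G$ is a subcubic tree whose leaves are the vertices of $G$. Each tree edge defines a cut, and the width of the decomposition is the largest width of these cuts. The *mim-width* of $G$ is the least width of a branch decomposition [11].

The *width of an ordering* of $V(G)$ is the largest width of a *prefix cut*, that is, a cut $(A,B)$ in which $A$ precedes $B$. An ordering gives a branch decomposition of the same width: attach the vertices, in order, as leaves along a path. The only additional cuts separate a single vertex. They have width at most $1$, and every ordering of a graph with an edge has width at least $1$.

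### Previous work

Brettell, Horsfield, Munaro and Paulusma [3] proved that, for all $r,s,t\ge1$, every $(K_r,K_{1,s}^1,P_t)$-free graph has a branch decomposition of width at most
$$g(r,s,t)=2(r+s-1)^{2(r+1)^2(t+1)},$$
and that one can be found in polynomial time. They deduced that List $k$-Colouring is polynomial-time solvable on $(K_{1,s}^1,P_t)$-free graphs. This generalizes results of Hoàng et al. [10] for $P_5$-free graphs, of Couturier et al. [6] for $(sP_1+P_5)$-free graphs, and of Chudnovsky, Spirkl and Zhong [5] for $k=3$.

The proof in [3] is the only one I know of. It has four ingredients:

1. a lemma, adapted from [5], that every connected graph in the class has a dominating set of bounded size;
2. a Ramsey argument that bounds induced matchings between the parts of a partition defined by this dominating set;
3. a lemma for gluing branch decompositions of the parts;
4. an induction on $r$ that combines these bounds.

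### What is new

We dispense with both the dominating set lemma and the gluing lemma, and obtain a stronger statement.

**Theorem 1.** *Let $r,s,t\ge 1$. Every $(K_r,K_{1,s}^1,P_t)$-free graph with $n$ vertices and $m$ edges has an ordering, and hence a branch decomposition, of width at most*
$$t\,(r+s-1)^{2r-1}.$$
*It can be found in time $O(n+rtm)$ by an algorithm that does not need to know $r$, $s$ or $t$.*

This contains the theorem of [3], including its explicit bound. For $r=1$ the graph has no vertices. For $r\ge2$ we have $t\le(r+s-1)^t$, so our bound is at most $(r+s-1)^{2r+t-1}\le g(r,s,t)$.

Two ideas are borrowed. Lemma 2 below is the Ramsey observation of [3, 5], which we reprove. The choice of roots in the recursion is Gyárfás's path argument [9], which Dallard et al. [7] used similarly to bound the tree-independence number of $(K_{1,s},P_t)$-free graphs. The new point is that splitting a graph into the neighbours and non-neighbours of one vertex adds only a constant to the width. It therefore suffices to bound the depth of Gyárfás's recursion.

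Section 2 is the whole proof. Section 3 contains two supplements that the proof does not use.

## 2. Proof of Theorem 1

Ramsey's theorem, with the standard multinomial bound [8], says the following. Let
$$c=\binom{2r+s-3}{r-1}\binom{r+s-2}{r-1}.$$
If the pairs of a $c$-element set are coloured red, blue and green, then there are $r$ elements with all pairs red, $r$ elements with all pairs blue, or $s$ elements with all pairs green.

Since $\binom{a+b}{b}\le(a+1)^b$, we have $c\le(r+s-1)^{2r-2}$. So it suffices to find an ordering of width at most $crt$.

**Lemma 2.** *If $v$ is a vertex of a $(K_r,K_{1,s}^1)$-free graph $G$, then every induced $(N(v),\,V(G)\setminus N[v])$-matching has fewer than $c$ edges.*

*Proof.* Suppose that $a_1b_1,\dots,a_cb_c$ is such a matching, with $a_i\in N(v)$. Colour the pair $\{i,j\}$ red if $a_ia_j$ is an edge, blue if $b_ib_j$ is an edge but $a_ia_j$ is not, and green otherwise. A red or blue set of $r$ indices gives a $K_r$. A green set of $s$ indices gives $s$ edges whose ends, together with $v$, induce $K_{1,s}^1$. ∎

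Now let $G$ be $(K_r,K_{1,s}^1,P_t)$-free. We may assume that $G$ is connected, because listing the components one after another does not increase the width.

**The ordering.** For a connected graph $G$ and a vertex $v$, we define an ordering $\sigma(G,v)$ recursively. Call the vertex sets of the components of $G[N(v)]$ the *inner pieces*, and those of $G-N[v]$ the *outer pieces*. For each piece $C$, choose a root $u_C\in N(v)$:

- if $C$ is inner, take any vertex of $C$;
- if $C$ is outer, take a vertex of $N(v)$ with a neighbour in $C$, which exists because $G$ is connected.

In both cases $G_C=G[C\cup\{u_C\}]$ is connected and does not contain $v$.

> The ordering $\sigma(G,v)$ lists $v$, then the inner pieces, then the outer pieces. The vertices of each piece $C$ appear consecutively, in the order they have in $\sigma(G_C,u_C)$.

**The depth.** Let $p(G,v)$ be the largest number of vertices in an induced path of $G$ starting at $v$, and put
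$$\mu(G,v)=t\,\omega(G)+p(G,v).$$
Since $\omega(G)\le r-1$ and $p(G,v)<t$, we have $0<\mu(G,v)<rt$. Moreover,
$$\mu(G_C,u_C)\le\mu(G,v)-1\qquad\text{for every piece }C. \tag{1}$$
Indeed, if $C$ is inner, then $v$ is adjacent to every vertex of $G_C$. So $\omega$ drops, while $p$ remains below $t$. If $C$ is outer, then $u_C$ is the only neighbour of $v$ in $G_C$, so every induced path of $G_C$ starting at $u_C$ remains induced when $v$ is prepended. So $p$ drops, while $\omega$ does not increase.

**The width.** We show by induction on $|V(G)|$ that $\sigma(G,v)$ has width at most $c\,\mu(G,v)$. Let $(A,B)$ be a prefix cut and let $M$ be an induced $(A,B)$-matching. Every edge of $M$ is of one of three kinds.

- *Edges incident with $v$.* There is at most one.
- *Edges between $N(v)$ and $V(G)\setminus N[v]$.* Since $N(v)$ is listed earlier, each has its $N(v)$-end in $A$. By Lemma 2 there are at most $c-1$ of them.
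- *Edges within a piece.* The pieces are intervals of the ordering, so these edges, if there are any, all lie in the one piece $C$ that meets both $A$ and $B$. They form an induced matching across a prefix cut of $\sigma(G_C,u_C)$. By induction and (1), there are at most $c\,(\mu(G,v)-1)$ of them.

Adding up, $|M|\le c\,\mu(G,v)<crt$.

**The running time.** Apart from its recursive calls, a call only finds components, chooses roots, builds the graphs $G_C$ and concatenates lists. As its graph is connected, this takes time linear in its number of edges; calls on a single vertex are charged to their parent. The graphs $G_C$ are pairwise edge-disjoint, so each level of the recursion takes time $O(m)$. By (1) there are fewer than $rt$ levels. Including the initial split into components, the total is $O(n+rtm)$. This proves Theorem 1. ∎

## 3. Two supplements

### List colouring

In List $k$-Colouring, each vertex $v$ has a list $L(v)\subseteq\{1,\dots,k\}$, and we ask for a proper colouring that gives each vertex a colour from its list. For completeness, we derive the colouring result of [3] directly from our ordering. The dynamic program is the standard one for mim-width [1, 4], specialized to orderings.

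**Corollary 3.** *For all $k,s,t\ge1$, List $k$-Colouring can be solved in time $n^{O(k^4st)}$ on $(K_{1,s}^1,P_t)$-free graphs.*

*Proof.* Compute the ordering $v_1,\dots,v_n$ of Section 2. This takes polynomial time on any graph, since the recursion has depth at most $n$.

Suppose first that $G$ has a proper $k$-colouring. Then Lemma 2 holds for all induced subgraphs of $G$ with $k^2s$ in place of $c$. Indeed, among $k^2s$ matching edges $a_ib_i$, some $s$ receive the same ordered pair of colours, and their ends together with $v$ induce $K_{1,s}^1$. The width argument, with $r=k+1$, now shows that the ordering has width at most $w=k^2(k+1)st$.

Let $B_i=\{v_{i+1},\dots,v_n\}$, and write $N(S)=\bigcup_{x\in S}N(x)$. The *trace* of a list colouring of $G-B_i$ with colour classes $S_1,\dots,S_k$ is
$$(N(S_1)\cap B_i,\ \dots,\ N(S_k)\cap B_i).$$
Let $\mathcal T_i$ be the set of these traces. Then $\mathcal T_0=\{(\emptyset,\dots,\emptyset)\}$, and the answer is yes exactly when $\mathcal T_n\neq\emptyset$. To compute $\mathcal T_i$, take each $(F_1,\dots,F_k)\in\mathcal T_{i-1}$ and each $j\in L(v_i)$ with $v_i\notin F_j$. Add $N(v_i)$ to $F_j$, and intersect all $k$ sets with $B_i$.

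To bound $|\mathcal T_i|$, let $S$ be a minimal subset of $S_j$ with $N(S)\cap B_i=N(S_j)\cap B_i$. Each vertex of $S$ has a neighbour in $B_i$ that is adjacent to no other vertex of $S$. This gives an induced matching of size $|S|$ across a prefix cut. Hence, if $G$ is $k$-colourable, then $|S|\le w$, and so $|\mathcal T_i|\le(n+1)^{kw}$. We may therefore answer no as soon as some $\mathcal T_i$ exceeds this size, and the running time is $n^{O(kw)}$. ∎

### The dependence on $t$ is optimal

**Proposition 4.** *For fixed $r,s\ge4$, the largest mim-width of a $(K_r,K_{1,s}^1,P_t)$-free graph is $\Theta(t)$ as $t\to\infty$.*

*Proof.* The upper bound is Theorem 1. For the lower bound we use cubic expanders [2]. There is an $\varepsilon>0$ such that, for every large even $n$, some cubic graph $G$ on $n$ vertices has at least $\varepsilon|A|$ edges leaving every set $A$ of at most $n/2$ vertices.

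Take the even $n\in\{t-2,t-1\}$. Then $G$ is $P_t$-free because $n<t$, and $K_{1,s}^1$-free because it is cubic. It is $K_4$-free because it is connected and cubic with $n>4$.

Every subcubic tree with $n\ge2$ leaves has an edge with at least $n/3$ leaves on each side. So every branch decomposition of $G$ has a cut crossed by at least $\varepsilon n/3$ edges. Repeatedly pick a remaining crossing edge $ab$ and discard the at most $13$ edges that meet $N[a]\cup N[b]$. The picked edges form an induced matching across the cut, of size at least $\varepsilon(t-2)/39$. ∎
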